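\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\gm}{\Gamma_\mu}
\newcommand{\gn}{\Gamma_\nu}
\newcommand{\sme}{\mathrm{sme}}
\newcommand{\gsme}{\Gamma_{\sme}}
\newcommand{\rsme}{\R_{\sme}}
\newcommand{\rlx}{\R^I_{\mathrm{lex}}}
\newcommand{\rlxs}{\R^{I_S}_{\mathrm{lex}}}
\newcommand{\rii}{\R^{\I}_{\mathrm{lex}}}
\newcommand{\ttt}{\mathcal T}
\newcommand{\tz}{\mathcal T^0}
\newcommand{\ts}{\mathcal T_{\sme}}
\newcommand{\kx}{K[x]}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[A short construction of the valuative tree]{A short construction of the valuative tree of a valued field}
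\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(K,v)$ be a valued field. Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e described a set of valuations on $\kx$, with values in a real Hahn product, which contains exactly one member of each equivalence class lying over the class of $v$. We give an elementary proof of this theorem, with no restriction on $(K,v)$. Expansions in powers of a single polynomial take the place of MacLane--Vaqui\'e chains, and an interpolation lemma for the lexicographical order takes the place of the classification of small extensions of ordered groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\La$ be a totally ordered abelian group, and put $\La\infty=\La\cup\{\infty\}$. By a \emph{valuation} on a commutative ring $A$ we mean a map $\mu\colon A\to\La\infty$ with $\mu(1)=0$, $\mu(0)=\infty$ and
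$$
\mu(fg)=\mu(f)+\mu(g),\qquad \mu(f+g)\ge\min\{\mu(f),\mu(g)\}\qquad (f,g\in A).
$$
Nonzero elements may have infinite value. The finite values generate the \emph{value group} $\gm$. A valuation $\nu$ is \emph{equivalent} to $\mu$ when $\nu=\iota\circ\mu$ for some isomorphism of ordered groups $\iota\colon\gm\to\gn$, and $[\mu]$ stands for the class of $\mu$.

Fix a valued field $(K,v)$, with value group $\g$, and let $\gq$ be the divisible hull of $\g$. The classes of the valuations on $\kx$ which restrict on $K$ to a valuation equivalent to $v$ form the \emph{valuative tree} $\ttt_v$.

Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e \cite{VT} showed how to select one valuation in each of these classes, with all values in a single Hahn product $\rii$. Their model $\ts$ is obtained by requiring the singular value of a valuation to lie in a fixed set of representatives $\gsme\subset\rii$; all definitions are recalled below. The purpose of this note is to give a short proof of their main result \cite[Thm. 7.1]{VT}.

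\medskip
\noindent{\bf Theorem \ref{main}. }{\it Each class in $\ttt_v$ contains exactly one element of $\ts$. In other words, $\mu\mapsto[\mu]$ is a bijection from $\ts$ onto $\ttt_v$.}
\medskip

The proof in \cite{VT} rests on two theories. The first is that of small extensions of ordered groups, due to Nart \cite{SE} and Kuhlmann--Nart \cite{KN}. By means of Hahn's embedding theorem and a study of the extensions which preserve or increase the rank, it shows that every class has a representative with values in $\rii$ \cite[Prop. 5.1]{KN}. The second is the structure theorem of MacLane and Vaqui\'e \cite{mcla,Vaq,MLV}. It presents this representative, when it is incommensurable, as the end of a chain of ordinary and limit augmentations. The last step of the chain is then modified, with the help of a criterion for the equivalence of valuations \cite[Prop. 6.3, Cor. 6.4]{VT}. The recent paper \cite{MNS} takes the model from \cite{VT}, and we know of no other proof of the theorem.

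Neither theory is used here. To modify the singular value of $\mu$, we compose $\mu$ with an embedding of its value group. The result is automatically a valuation equivalent to $\mu$, so there is no need to know how $\mu$ was built. To define the embedding, only one element of $\gm$ has to be placed in $\rii$, and this is a question about ordered sets.

Section \ref{secKP} finds that element. If $\gm\not\subset\gq$, take a monic polynomial of least degree whose value lies outside $\gq$. Its value is the singular value, and it generates $\gm$ over $\gm\cap\gq$. This fact, and the idea of its proof, are due to Nart \cite[Lem. 4.1, Thm. 4.2]{KP}. We prove what we need directly from the definitions.

Section \ref{secCuts} places the element. Given subsets $L<R$ of a real Hahn product, we write down a vector lying strictly between them, at the cost of one new coordinate. That all cuts of $\gq$ can be realized with one new coordinate is a result of \cite[Sec. 4]{KN}. The argument given here treats all cuts alike, with no distinction between ball and non-ball cuts, no discussion of ranks and no transfinite induction. It adapts the classical device of computing a lexicographical supremum one coordinate at a time.

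In Section \ref{secTree} we deduce the theorem. Commensurable valuations are handled as in \cite[Sec. 7.1]{VT}, and the uniqueness argument is a shortened form of the one in \cite{VT}. Results from the literature are quoted only to set up the objects in the statement; the proofs do not depend on them.

\section{Key polynomials of incommensurable valuations}\label{secKP}

Throughout, $\La$ denotes a divisible ordered abelian group containing $\g$. We identify $\gq$ with the set of elements of $\La$ having a nonzero multiple in $\g$. Let $\ttt(\La)$ be the set of valuations $\kx\to\La\infty$ equal to $v$ on $K$. It is partially ordered by pointwise comparison of values.

Every class in $\ttt_v$ meets $\ttt(\La)$ for some $\La$. Indeed, given a representative $\mu$, identify $\mu(K^*)$ with $\g$ through the equivalence between $\mu_{\mid K}$ and $v$, and take $\La=\gm\otimes\Q$.

A valuation $\mu\in\ttt(\La)$ is \emph{commensurable} if $\gm\subset\gq$, and \emph{incommensurable} otherwise. For $f,h\in\kx$, we write $h\mid_\mu f$ if either $\mu(f)=\infty$, or
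$$
\mu(f-qh)>\mu(f)\quad\mbox{for some }q\in\kx.
$$

\defn A \emph{key polynomial} for $\mu$ is a monic, nonconstant $\phi\in\kx$ of finite value such that:
\begin{enumerate}
\item[(K1)] $\phi\nmid_\mu a$ for every nonzero $a\in\kx$ with $\deg(a)<\deg(\phi)$;
\item[(K2)] if $\phi\mid_\mu fg$, then $\phi\mid_\mu f$ or $\phi\mid_\mu g$.
\end{enumerate}
The \emph{singular value} $\sv(\mu)\in\gm$ is the value of a key polynomial of minimal degree.
\medskip

The relation $\mid_\mu$ is divisibility of initial terms in the graded algebra of $\mu$, so (K1) and (K2) are the $\mu$-minimality and $\mu$-irreducibility of \cite[Sec. 1]{VT}. Both conditions involve only comparisons of values. Hence, equivalent valuations $\mu$ and $\iota\circ\mu$ have the same key polynomials, and when these exist,
\begin{equation}\label{svInv}
\sv(\iota\circ\mu)=\iota(\sv(\mu)).
\end{equation}

Every non-maximal element of $\ttt(\La)$ has key polynomials \cite[Thm. 2.3]{MLV}, and those of minimal degree share the same value \cite[Thm. 3.9]{KP}. For commensurable $\mu$ we shall only use that $\sv(\mu)$, when defined, belongs to $\gm$. For incommensurable $\mu$, both facts are part of the next lemma. The valuation in item (3) is the one attached to a key polynomial in \cite[Sec. 2]{KP}.

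\begin{lemma}\label{incomm}
Let $\mu\in\ttt(\La)$ be incommensurable. There is $\gamma\in\La\setminus\gq$ such that:
\begin{enumerate}
\item $\gm=(\gm\cap\gq)+\Z\gamma$.
\item $\mu$ has key polynomials, and all those of minimal degree have value $\gamma$. That is, $\sv(\mu)=\gamma$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(3)] $\mu<\mu'$ for some $\mu'\in\ttt(\gq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a nonzero polynomial of least degree $m$ such that $\gamma:=\mu(\phi)\notin\gq$, allowing $\gamma=\infty$ for the moment. Then $m\ge1$, and we may take $\phi$ monic. For $f\in\kx$, write
$$
f=\sum\nolimits_{s\ge0}f_s\phi^s,\qquad \deg(f_s)<m.
$$
All nonzero $f_s$ have their value in $\gq$. If $\gamma=\infty$, then $\mu(f)=\mu(f_0)$ for all $f$, and $\mu$ would be commensurable. Thus $\gamma\in\La\setminus\gq$, and the cosets $\gq+s\gamma$, for $s\in\Z$, are pairwise disjoint.

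Therefore, the nonzero terms in the expansion of any $f\ne0$ have distinct finite values. If $s=s(f)$ is the index of the term of least value, then
\begin{equation}\label{dominant}
\mu(f)=\mu(f_s)+s\gamma<\mu(f-f_s\phi^s).
\end{equation}
This proves (1). Also, $s(f)$ is determined by the class of $\mu(f)$ modulo $\gq$, so that for nonzero $f,g,a\in\kx$,
\begin{equation}\label{additive}
s(fg)=s(f)+s(g),\qquad\quad s(a)=0\ \mbox{ if }\deg(a)<m.
\end{equation}

For $f\neq0$, we have $\phi\mid_\mu f$ if and only if $s(f)>0$. Indeed, if $s(f)>0$, then (\ref{dominant}) gives $\phi\mid_\mu f$. Conversely, $\mu(f-q\phi)>\mu(f)$ forces $\mu(f)=\mu(q\phi)$, whence $s(f)=s(q)+1$. Now (\ref{additive}) shows that $\phi$ is a key polynomial.

Let $\psi$ be any key polynomial of degree at most $m$, and divide:
$$
\phi=q\psi+r,\qquad \deg(r)<\deg(\psi).
$$
Since $\deg(r)<m$, we have $\mu(r)\ne\gamma$. The inequality $\mu(r)<\gamma=\mu(r+q\psi)$ would give $r\ne0$ and $\psi\mid_\mu r$, against (K1). Hence $\mu(r)>\gamma$, and $\mu(q)+\mu(\psi)=\gamma$. As $\deg(q)<m$, it follows that $\mu(\psi)\notin\gq$. Thus $\deg(\psi)=m$, $q=1$ and $\mu(\psi)=\gamma$. This proves (2).

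Finally, put $\mu'(f)=\mu(f_0)\in\gq\infty$. This map extends $v$, and it satisfies the ultrametric inequality because $f\mapsto f_0$ is additive. Since $(fg)_0=(f_0g_0)_0$, we have
$$
\mu'(fg)=\mu\left((f_0g_0)_0\right)=\mu(f_0g_0)=\mu'(f)+\mu'(g).
$$
Here the middle equality is trivial if $f_0g_0=0$, and otherwise it follows from (\ref{dominant}), because $s(f_0g_0)=0$ by (\ref{additive}). Hence $\mu'\in\ttt(\gq)$. As $\mu(f)$ is the least value of a term of the expansion of $f$, we have $\mu\le\mu'$. Since $\mu'(\phi)=\infty$, we get (3).
\end{proof}

\section{Cuts and small extensions of the value group}\label{secCuts}

\subsection{Interpolation in a Hahn product}

For a totally ordered set $I$, the \emph{Hahn product} $\rlx$ is the group of all vectors $a=(a_i)_{i\in I}\in\R^I$ whose support $\{i\mid a_i\ne0\}$ is well-ordered. Two distinct vectors are compared at the first index where they differ.

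For each initial segment $S$ of $I$, including $\emptyset$ and $I$, add to $I$ a new index $i_S$ with $S<i_S<I\setminus S$, and declare $i_S<i_T$ when $S\subsetneq T$. Let $\I$ be the resulting totally ordered set. Extension by zero embeds $\rlx$ in $\rii$. Let $e_S\in\rii$ be the vector with coordinate $1$ at $i_S$ and $0$ elsewhere. In the notation of \cite[Sec. 6]{VT},
$$
\rlxs=\rlx\oplus\R e_S,\qquad\quad \rsme=\bigcup\nolimits_S\rlxs\subset\rii.
$$

\begin{lemma}\label{interp}
Let $L,R$ be subsets of $\rlx$, possibly empty, with $L<R$. Then $L<\beta<R$ for some $\beta\in\rsme$.
\end{lemma}

\begin{proof}
For $i\in I$, partition $\rlx$ into \emph{$i$-blocks}, two vectors being in the same block when they agree at all indices $j<i$. These blocks are convex, so at most one of them meets both $L$ and $R$. Let $S$ be the set of all $i$ for which there is such a block, and call it $B_i$. If $i\in S$ and $j<i$, the $j$-block containing $B_i$ meets $L$ and $R$ too. Thus $S$ is an initial segment, and $B_i\subset B_j$.

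For $i\in S$, the $i$-th coordinate is a non-decreasing function on $B_i$. Hence $b_i:=\sup\{a_i\mid a\in L\cap B_i\}$ is a real number, and
\begin{equation}\label{squeeze}
a_i\le b_i\le c_i\qquad\mbox{for all }\ a\in L\cap B_i,\ c\in R\cap B_i.
\end{equation}
Put $b_i=0$ for $i\notin S$, and let $b=(b_i)_{i\in I}$.

Take $i\in S$, $a\in L\cap B_i$ and $c\in R\cap B_i$. For $j<i$, both vectors lie in $B_j$, so that $a_j\le b_j\le c_j=a_j$. Therefore,
\begin{equation}\label{block}
B_i=\{h\in\rlx\mid h_j=b_j\ \mbox{ for all }j<i\}.
\end{equation}
In particular, below $i$ the support of $b$ coincides with that of $a$, which is well-ordered. This applies to every $i$ in the support of $b$, so $b\in\rlx$.

Let $B$ be the set of vectors in $\rlx$ which agree with $b$ on $S$. Comparison at the index $i_S$ gives
$$
b-e_S<B<b+e_S.
$$
The set $B$ does not meet both $L$ and $R$. Indeed, if $a\in L$ and $c\in R$ first differ at $i$, then they lie in the same $i$-block, and so $i\in S$. We define
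$$
\beta=\begin{cases}b+e_S,&\mbox{ if }B\cap R=\emptyset,\\ b-e_S,&\mbox{ otherwise}.\end{cases}
$$
In both cases, $L\cap B<\beta<R\cap B$.

It remains to compare $\beta$ with a vector $h\in(L\cup R)\setminus B$. The first index $i$ at which $h$ differs from $b$ belongs to $S$, so it is also the first at which $h$ differs from $\beta$, and $\beta_i=b_i$. By (\ref{block}), $h\in B_i$. By (\ref{squeeze}), $h_i<b_i$ if $h\in L$, and $h_i>b_i$ if $h\in R$. Hence $L<\beta<R$.
\end{proof}

\subsection{Representatives of small extensions}

From now on we fix a totally ordered set $I$ and an embedding of ordered groups $\g\subset\rlx$, so that $\gq\subset\rlx\subset\rsme$. Hahn's theorem \cite[Sec. A]{Rib} provides such an embedding, with $I$ the set of nonzero principal convex subgroups of $\g$ ordered by reverse inclusion. This is the choice made in \cite{VT}, but any embedding will do.

\defn For $\beta,\gamma\in\rsme$, we write $\beta\sim_\sme\gamma$ if some isomorphism of ordered groups $\gen{\g,\beta}\to\gen{\g,\gamma}$ fixes $\g$ pointwise and maps $\beta$ to $\gamma$. We let $\gsme\subset\rsme$ be any set of representatives for this equivalence relation.
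\medskip

The explicit set displayed in \cite[Sec. 6.4]{VT} is one possible choice of $\gsme$; what follows holds for all choices. If $\beta\sim_\sme\gamma$ and $n\beta\in\g$ for some integer $n>0$, then $n\gamma=n\beta$, and so $\gamma=\beta$. Thus each element of $\gq$ is alone in its class, and $\gq\subset\gsme$.

The next lemma combines Lemma \ref{interp} with the standard fact that the ordering of $\gq+\Q\gamma$ is determined by the cut of $\gamma$ in $\gq$ (compare \cite[Prop. 6.5, Lem. 6.6]{VT}).

\begin{lemma}\label{embed}
For every $\gamma\in\La\setminus\gq$ there exist $\beta\in\gsme$ and an isomorphism of ordered groups
$$
\iota\colon\gq+\Q\gamma\longrightarrow\gq+\Q\beta
$$
which fixes $\gq$ pointwise and maps $\gamma$ to $\beta$.
\end{lemma}

\begin{proof}
The sets $L=\{a\in\gq\mid a<\gamma\}$ and $R=\{a\in\gq\mid a>\gamma\}$ cover $\gq$. By Lemma \ref{interp}, there is $\beta'\in\rsme$ with $L<\beta'<R$. For $a\in\gq$ and nonzero $q\in\Q$, the element $-a/q$ lies on the same side of $\gamma$ as of $\beta'$. Hence $a+q\gamma$ and $a+q\beta'$ are nonzero and have the same sign. Thus $a+q\gamma\mapsto a+q\beta'$ is an isomorphism of ordered groups $\gq+\Q\gamma\to\gq+\Q\beta'$.

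Let $\beta\in\gsme$ be the representative of $\beta'$. The isomorphism $\gen{\g,\beta'}\to\gen{\g,\beta}$ given by $\beta'\sim_\sme\beta$ extends to the divisible hulls, which are $\gq+\Q\beta'$ and $\gq+\Q\beta$. We take for $\iota$ the composition of the two maps.
\end{proof}

\section{A model for the valuative tree}\label{secTree}

Let $\tz$ be the set of all $\mu\in\ttt(\rii)$ such that $\gm\subset\rlxs$ for some initial segment $S$ of $I$. It contains $\ttt(\gq)$. Its maximal elements are called \emph{leaves}, and the others \emph{inner nodes}. The model of \cite[Introduction and Sec. 7.2]{VT} is
$$
\ts=\{\mbox{leaves of }\tz\}\ \cup\ \{\mbox{inner nodes $\mu\in\tz$ with }\sv(\mu)\in\gsme\}.
$$

A commensurable node is either a leaf, or an inner node whose singular value lies in $\gq\subset\gsme$. An incommensurable node is never a leaf, by Lemma \ref{incomm}(3). Therefore,
\begin{equation}\label{model}
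\ts=\ttt(\gq)\ \cup\ \{\mu\in\tz\mid \mu\mbox{ incommensurable},\ \sv(\mu)\in\gsme\}.
\end{equation}

\begin{theorem}\label{main}
Each class in $\ttt_v$ contains exactly one element of $\ts$. In other words, $\mu\mapsto[\mu]$ is a bijection from $\ts$ onto $\ttt_v$.
\end{theorem}

\begin{proof}
\emph{Existence.} Represent the class by some $\mu\in\ttt(\La)$. If $\mu$ is commensurable, then $\mu\in\ttt(\gq)\subset\ts$. Otherwise, Lemma \ref{incomm} shows that $\gamma=\sv(\mu)$ satisfies $\gamma\notin\gq$ and $\gm\subset\gq+\Z\gamma$. Take $\beta$ and $\iota$ as in Lemma \ref{embed}. Then $\nu=\iota\circ\mu$ is an incommensurable valuation which extends $v$ and is equivalent to $\mu$. If $S$ is such that $\beta\in\rlxs$, then $\gn\subset\gq+\Z\beta\subset\rlxs$, so that $\nu\in\tz$. By (\ref{svInv}), $\sv(\nu)=\beta\in\gsme$. Hence $\nu\in\ts$.

\emph{Uniqueness.} Let $\mu,\nu\in\ts$ satisfy $\nu=\iota\circ\mu$, for an isomorphism of ordered groups $\iota\colon\gm\to\gn$. Both valuations extend $v$, so $\iota$ is the identity on $\g$. As $\rii$ is torsion-free, $\iota$ is the identity on $\gm\cap\gq$. This gives $\mu=\nu$ if $\mu$ is commensurable and, by symmetry, if $\nu$ is commensurable.

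Suppose that both are incommensurable. By (\ref{svInv}) and (\ref{model}), the values $\gamma=\sv(\mu)$ and $\iota(\gamma)=\sv(\nu)$ belong to $\gsme$. The restriction of $\iota$ to $\gen{\g,\gamma}$ shows that $\gamma\sim_\sme\iota(\gamma)$, whence $\iota(\gamma)=\gamma$. By Lemma \ref{incomm}, $\gm$ is generated by $\gm\cap\gq$ and $\gamma$. Thus $\iota$ is the identity, and $\mu=\nu$.
\end{proof}

Two of the inputs of the original approach have been reproved along the way. Lemma \ref{incomm}(1) shows that $\g\subset\gm$ is a small extension, that is, $\gm/(\gm\cap\gq)$ is cyclic \cite[Thm. 1.5]{Kuhl}. The existence part of Theorem \ref{main} contains the fact that every class in $\ttt_v$ has a representative with values in some $\rlxs$ \cite[Prop. 6.2]{VT}.

\begin{thebibliography}{99}

\bibitem{VT} M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart, J. Ro\'e, \emph{Valuative trees over valued fields}, J. Algebra {\bf 614} (2023), 71--114. Statements are numbered as in arXiv:2107.09813.

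\bibitem{Kuhl} F.-V. Kuhlmann, \emph{Value groups, residue fields, and bad places of rational function fields}, Trans. Amer. Math. Soc. {\bf 356} (2004), 4559--4600.

\bibitem{KN} F.-V. Kuhlmann, E. Nart, \emph{Cuts and small extensions of abelian ordered groups}, J. Pure Appl. Algebra {\bf 226} (2022); arXiv:2109.12528.

\bibitem{mcla} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. {\bf 40} (1936), 363--395.

\bibitem{MNS} V. Manfredini, J. Novacoski, C. H. Silva de Souza, \emph{On topologies on the space of valuations and the valuative tree}, arXiv:2604.02561 (2026).

\bibitem{KP} E. Nart, \emph{Key polynomials over valued fields}, Publ. Mat. {\bf 64} (2020), 195--232; arXiv:1803.08406.

\bibitem{SE} E. Nart, \emph{Small extensions of abelian ordered groups}, arXiv:2011.05975 (2020).

\bibitem{MLV} E. Nart, \emph{MacLane--Vaqui\'e chains of valuations on a polynomial ring}, Pacific J. Math. {\bf 311} (2021), 165--195; arXiv:1911.01714.

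\bibitem{Rib} P. Ribenboim, \emph{Th\'eorie des valuations}, Presses Univ. Montr\'eal, 1968.

\bibitem{Vaq} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. {\bf 359} (2007), 3439--3481.

\end{thebibliography}

\end{document}
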